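\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\tpi}{\widetilde{\pi}}

\DeclareMathOperator{\ad}{ad}
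\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\shEnd}{\underline{End}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hkr}{hkr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Quasi-classical limits and obstructions to quantization]{On quasi-classical limits and obstructions to quantization of gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Bressler, Gorokhovsky, Nest and Tsygan on the quasi-classical limit of a DQ-algebroid and characterize the structures which occur as such limits. We show that their necessary condition for a gerbe to admit a quantization fails to be sufficient in every dimension greater than three, and that the quantizable classes may form an arbitrary cone.
\end{abstract}

\maketitle

\section{Introduction}
A DQ-algebroid on a manifold $X$, in the sense of M.~Kashiwara and P.~Schapira (\cite{KS}), has two immediate classical invariants. One is its reduction modulo the deformation parameter $t$, a twisted form $\cS$ of the structure sheaf $\cO$ or, equivalently, an $\cO^\times$-gerbe. The other is a Poisson bi-vector $\pi$. The algebroid is then called a \emph{deformation of $\cS$ along $\pi$}, and one would like to know which pairs $(\cS,\pi)$ occur.

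P.~Bressler, A.~Gorokhovsky, R.~Nest and B.~Tsygan showed in \cite{QCL} that a deformation equips $\cS$ with a connective structure with flat curving relative to the Lie algebroid $\Pi$ of $\pi$. This structure is called the \emph{quasi-classical limit}. They deduced (Theorem 7.5 of loc.~cit.) that $\cS$ admits a deformation along $\pi$ only if
\begin{equation}\tag{L}\label{L}
[\cS]\in\operatorname{im}\Bigl(H^2(X;\cO^\times\to\Omega^1_\Pi\to\Omega^{2,cl}_\Pi)\to H^2(X;\cO^\times)\Bigr).
\end{equation}
On a $C^\infty$ manifold the formality theorem for gerbes (\cite{BGNT15}) describes deformations by twisted Poisson structures $\pi_t=t\pi+t^2\pi_2+\cdots$. Conjecture 8.1 of \cite{QCL} expresses the quasi-classical limit in terms of $\pi_2$, for any choice of the formality isomorphism.

In this note we prove the conjecture (Theorem \ref{thm: conjecture}). The same method identifies the structures which occur as quasi-classical limits, on $C^\infty$ and on complex manifolds. This refines \eqref{L} to a necessary and sufficient condition (Theorem \ref{thm: criterion}).

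We then determine how far \eqref{L} is from being sufficient on a $C^\infty$ manifold. It holds exactly when $\cS$ admits a deformation modulo $t^4$ (Proposition \ref{prop: order four}), and we prove the following.
\begin{enumerate}
\item Condition \eqref{L} is sufficient on all Poisson manifolds of dimension $d$ if and only if $d\leq 3$. For each $d\geq 4$ there is a counterexample on the torus $T^d$ (Theorem \ref{thm: dimension}).
\item For each $m\geq 4$ there is a gerbe on a Poisson manifold which admits a deformation modulo $t^m$ but not modulo $t^{m+1}$ (Theorem \ref{thm: order}).
\item The classes of the gerbes which admit a deformation along $\pi$ form a cone, and in general nothing more can be said. For $r\geq 2$, every cone in $\ZZ^r$ arises in this way from a regular Poisson manifold with $H^3(X;\ZZ)=\ZZ^r$ on which all gerbes satisfy \eqref{L} (Theorem \ref{thm: cones}).
\end{enumerate}
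In particular, the quantizable classes need not form a subgroup. So no other complex of sheaves, put in place of the one in \eqref{L}, can turn \eqref{L} into a criterion.

For non-degenerate $\pi$ condition \eqref{L} is sufficient by \cite{BGNT07}; see also \cite{BR}. For star-products the second order invariant goes back to \cite{BCG} and \cite{Bur}, and the effect of line bundles on Kontsevich's classification is determined in \cite{BDW}. Our proof of the conjecture uses formal geometry in the manner of \cite{Kon}, \cite{Dol} and \cite{Sev}. Its main step is a normal form to second order for an arbitrary equivariant formality morphism. Our examples are built with the coupling construction of \cite{Vor}. Obstructed deformations of symplectic foliations, with no $3$-form present, are studied in \cite{GTZ}. Obstructions of any prescribed order for a different lifting problem in deformation quantization appear in \cite{CN}.

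The paper \cite{QCL} allows a general integrable complex distribution. We treat its two principal cases, $C^\infty$ manifolds and complex manifolds. The conjecture concerns the former.

Section \ref{section: data} fixes conventions. In Section \ref{section: jets} we compute the quasi-classical limit in terms of jets. Section \ref{section: formality} establishes the normal form, and Section \ref{section: identification} deduces the conjecture and the criterion from it. Sections \ref{section: corank one} and \ref{section: four} contain the examples and depend only on Section \ref{section: data}.

\section{Quasi-classical data}\label{section: data}
Let $X$ be a $C^\infty$ manifold or a complex manifold of dimension $n$. Accordingly, $\cO$, $\cT$ and $\Omega^\bullet$ denote the sheaves of complex valued $C^\infty$, or of holomorphic, functions, vector fields and forms. In both cases $\cA^\bullet$ is the sheaf of $C^\infty$ forms.

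\subsection{$\Pi$-structures}
For a bi-vector $\pi$ we write $\{f,g\}=\pi(f,g)$ for its bracket and put $X_f=\{f,\cdot\}$. Our convention is $(\xi\wedge\zeta)(f,g)=\xi(f)\zeta(g)-\xi(g)\zeta(f)$. Let $\Omega^\bullet_\Pi=\bigwedge^\bullet\cT$, and let $\tpi\colon\Omega^\bullet\to\Omega^\bullet_\Pi$ be the morphism of $\cO$-algebras with $\tpi(df)=X_f$. For $\pi$ Poisson we choose the sign of the differential $d_\Pi$ so that $\tpi$ is a morphism of complexes. Thus
\[
d_\Pi f=X_f,\qquad d_\Pi\xi=L_\xi\pi .
\]

A $\Pi$-connective structure with flat curving on a gerbe $\cS$ will be called a \emph{$\Pi$-structure}. It assigns functorially to each local object $L$ an $\Omega^1_\Pi$-torsor $\kappa(L)$ and a map $c\colon\kappa(L)\to\Omega^{2,cl}_\Pi$ with $c(v+\xi)=c(v)+d_\Pi\xi$. An automorphism $f\in\cO^\times$ of $L$ is required to act as translation by $d_\Pi\log f$. Condition \eqref{L} says that $\cS$ carries a $\Pi$-structure (\cite{QCL}, 5.2).

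\subsection{The quasi-classical limit}
A \emph{special standard section} of a DQ-algebra $\mathbb{A}$ is a local splitting $\phi\colon\cO\to\mathbb{A}$ which identifies $\mathbb{A}$ with a star-product $fg+\frac t2\{f,g\}+\cdots$. The classes of such sections modulo $t^2$ form an $\Omega^1_\Pi$-torsor $\Sigma_1(\mathbb{A})$, with $\phi+\xi=\phi\circ(1+t\xi)$. The curvature of $\phi$ is defined by\footnote{The bilinear operation denoted by $c(\phi)$ in \cite{QCL}, 6.6, is the negative of ours. With the above conventions for $\wedge$ and $d_\Pi$, the sign in \eqref{subprincipal} is forced by the rule $c(\phi+\xi)=c(\phi)+d_\Pi\xi$.}
\begin{equation}\label{subprincipal}
[\phi(f),\phi(g)]\equiv t\,\phi(\{f,g\})-t^2c(\phi)(f,g) \pmod{t^3}.
\end{equation}
The quasi-classical limit of a DQ-algebroid $\cC$ is the $\Pi$-structure $L\mapsto\Sigma_1(\shEnd_\cC(L))$, with isomorphisms acting by conjugation (\cite{QCL}, 7.3).

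\subsection{Twisted Poisson structures}\label{subsection: twisted}
Let $X$ be a $C^\infty$ manifold. Choose an ordinary connective structure with curving on $\cS$, given by $\Omega^1$-torsors $\cE(L)$ and maps $c_L\colon\cE(L)\to\Omega^2$. Its curvature $H=d\circ c_L$ represents the de Rham class of $\cS$. A series of bi-vectors $\pi_t=t\pi+t^2\pi_2+\cdots$ is an \emph{$H$-twisted Poisson structure} (\cite{SW}) if its bracket and its Hamiltonian vector fields satisfy
\begin{equation}\label{twisted}
\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}=H(X_f,X_g,X_h).
\end{equation}
The coefficient of $t^2$ says that $\pi$ is Poisson. The coefficient of $t^3$ says that
\begin{equation}\label{third order}
d_\Pi\pi_2=\tpi(H),
\end{equation}
which is the normalization used in \cite{QCL}, 8.3.

\begin{thm}[\cite{BGNT15}, Theorem 6.5 and Remark 6.6; \cite{QCL}, 8.2]\label{thm: BGNT}
Equivalence classes of deformations of $\cS$ along $\pi$ correspond bijectively to equivalence classes of solutions $\pi_t=t\pi+\cdots$ of \eqref{twisted}. The same holds modulo $t^m$, that is, over $\CC[t]/t^m$, for every $m\geq 2$.
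\end{thm}

A solution $\pi_2$ of \eqref{third order} defines the $\Pi$-structure
\begin{equation}\label{predicted}
L\mapsto\bigl(\tpi\cE(L),\ \tpi(c_L)-\pi_2\bigr).
\end{equation}
The conjecture asserts that \eqref{predicted} is the quasi-classical limit of the deformation which corresponds to $\pi_t$, by an equivalence independent of the formality isomorphism.

\begin{prop}\label{prop: order four}
On a $C^\infty$ manifold, \eqref{L} holds if and only if $\cS$ admits a deformation along $\pi$ modulo $t^4$.
\end{prop}
\begin{proof}
The sheaf $\Omega^1_\Pi$ is fine, so every $\Pi$-connective structure on $\cS$ is isomorphic to $\tpi\cE$. The curvings of the latter are the maps $\tpi(c_L)-\pi_2$ with $\pi_2$ a global bi-vector. Such a curving is flat exactly when \eqref{third order} holds. Now apply Theorem \ref{thm: BGNT}.
\end{proof}

\section{DQ-algebroids and jets}\label{section: jets}
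Here $X$ may be $C^\infty$ or complex.

\subsection{Jets}\label{subsection: jets}
Let $\cJ$ be the sheaf of $C^\infty$ sections of the bundle of infinite jets of $\cO$. It is an $\cA^0$-algebra, locally isomorphic to $\cA^0[[y_1,\dots,y_n]]$, with a canonical flat connection $\nabla$. Let $\cV^p$ be the corresponding sheaf of fiberwise $p$-vectors, so that $\cV^0=\cJ$. The jet map $f\mapsto\widehat f$ identifies $\bigwedge^p\cT$ with the sheaf of horizontal sections of $\cV^p$, and $(\cA^\bullet\otimes\cV^p,\nabla)$ is a fine resolution of it.

We keep the notation $\{\ ,\ \}$, $d_\Pi$, $\tpi$ for the fiberwise operations defined by $\widehat\pi$. They are applied to forms on $X$ coefficient by coefficient, with no signs, and they commute with $\nabla$.

Present $\cS$ by objects $L_i$ over the members of an open cover and isomorphisms $e_{ij}\colon L_j\to L_i$, with $e_{ii}=1$ and $e_{ij}e_{jk}=g_{ijk}e_{ik}$. Using partitions of unity, choose successively $s_{ij}\in\cJ^\times$ with $s_{ii}=1$, then $\theta_i\in\cA^1\otimes\cJ$, then a global $b\in\cA^2\otimes\cJ$, such that
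\begin{equation}\label{jet data}
\begin{gathered}
g_{ijk}\,s_{ij}s_{jk}=\widehat g_{ijk}\,s_{ik},\\
a_{ij}:=\nabla\log s_{ij}+\theta_i-\theta_j\in\cA^1,\qquad B_i:=b+\nabla\theta_i\in\cA^2 .
\end{gathered}
\end{equation}
The image $\overline b$ of $b$ in $\cA^2\otimes(\cJ/\cA^0)$ is $\nabla$-closed. The scalar form $\nabla b=dB_i$ represents the de Rham class of $\cS$.

\subsection{The algebroid of a Maurer--Cartan element}\label{subsection: algebroid}
Let $\fg_{\DR}(\cJ)_{\overline b}$ be the DGLA of global forms with values in the normalized continuous Hochschild cochains of $\cJ$, with differential $\nabla+\delta+\ad\overline b$. Its Maurer--Cartan elements with coefficients in $t\CC[[t]]$ amount to triples $\mu=(\star,D,R)$ which reduce to $(\cdot,\nabla,b)$ modulo $t$. Here $\star$ is a fiberwise associative product on $\cJ[[t]]$, $D$ is a connection by derivations of $\star$, and $R$ is a $2$-form with
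\[
D^2=[R,\cdot]_\star,\qquad DR=\nabla b .
\]

Gauge classes of such triples correspond bijectively to classes of deformations of $\cS$ (\cite{BGNT08}, Theorem 1; \cite{BGNT15}, Theorem 6.4). The construction passes to the jets of the matrix algebra of the cocycle $g$, identifies them with matrices over $\cJ$ by means of the $s_{ij}$, corrects the connection by the $\theta_i$, and applies the cotrace map. In terms of matrix entries, the deformation $\cC_\mu$ is the stack associated with the following prestack.
\begin{itemize}
\item An object is a pair $(i,\Theta)$, where $\Theta\equiv\theta_i \pmod t$ is a local section of $(\cA^1\otimes\cJ)[[t]]$ with $R+D\Theta+\Theta\star\Theta=B_i$.
\item A morphism $(j,\Theta')\to(i,\Theta)$ is a section $u$ of $\cJ[[t]]$ such that $Du+\Theta\star u-u\star\Theta'=a_{ij}u$.
\item The composition of $u$ with $u'\colon(k,\Theta'')\to(j,\Theta')$ is $g_{ijk}\,u\star u'$.
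\end{itemize}
On a coordinate ball these equations can be solved order by order in $t$, by the Bianchi identity and the relation $B_i-B_j=da_{ij}$. Modulo $t$ a morphism has the form $\widehat f s_{ij}$ with $f\in\cO$. Sending it to $fe_{ij}$ identifies the classical limit of $\cC_\mu$ with $\cS$.

\subsection{$\Pi$-structures in terms of jets}
Consider pairs of global sections $\rho\in\cV^2$, $\eta\in\cA^1\otimes\cV^1$ such that
\begin{equation}\label{pair}
d_\Pi\rho=0,\qquad \nabla\rho+d_\Pi\eta=0,\qquad \nabla\eta=d_\Pi b .
\end{equation}
For such a pair the form $\eta+d_\Pi\theta_i$ is $\nabla$-closed. Hence
\[
\kappa(L_i)=\{v\in\cV^1 : \nabla v+\eta+d_\Pi\theta_i=0\}
\]
is a torsor under $\cT=\Omega^1_\Pi$. For $v\in\kappa(L_i)$ the section $d_\Pi v-\rho$ is horizontal and $d_\Pi$-closed, so it is the jet of some $c(v)\in\Omega^{2,cl}_\Pi$. Let $fe_{ij}$ act by $v\mapsto v+d_\Pi\log(\widehat fs_{ij})$. By \eqref{jet data} we obtain a $\Pi$-structure on $\cS$, which we denote by $\kappa_{\rho,\eta}$.

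\begin{lemma}\label{lemma: pairs}
Every $\Pi$-structure on $\cS$ is isomorphic to some $\kappa_{\rho,\eta}$. Two pairs define isomorphic $\Pi$-structures if and only if they differ by $(d_\Pi w,-\nabla w)$ for some $w\in\Gamma(X;\cV^1)$.
\end{lemma}
\begin{proof}
Given $\kappa$, push the torsors $\kappa(L_i)$ out along $\cT\to\cV^1$. The maps $\kappa(e_{ij})-d_\Pi\log s_{ij}$ satisfy the cocycle condition by \eqref{jet data}, so they glue the push-outs to a $\cV^1$-torsor on $X$. This torsor is trivial because $\cV^1$ is fine. A trivialization embeds each $\kappa(L_i)$ in $\cV^1$ in such a way that $e_{ij}$ acts as translation by $d_\Pi\log s_{ij}$. The sections $\eta=-\nabla v-d_\Pi\theta_i$ and $\rho=d_\Pi v-\widehat{c(v)}$ are then independent of $i$ and of $v\in\kappa(L_i)$. They satisfy \eqref{pair}, and $\kappa\cong\kappa_{\rho,\eta}$.

An isomorphism $\kappa_{\rho,\eta}\to\kappa_{\rho',\eta'}$ is given on $L_i$ by a translation $v\mapsto v+w_i$. Compatibility with $e_{ij}$ means that $w_i=w_j$. The second claim follows.
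\end{proof}

\begin{prop}\label{prop: limit from jets}
Let $(\rho,\eta)$ satisfy \eqref{pair}, and let $\mu=(\star,D,R)$ be a Maurer--Cartan element with $D=\nabla+t\eta+O(t^2)$ and
\[
f\star g=fg+\tfrac t2\{f,g\}+O(t^2),\qquad [f,g]_\star=t\{f,g\}+t^2\rho(f,g)+O(t^3).
\]
Then the quasi-classical limit of $\cC_\mu$ is isomorphic to $\kappa_{\rho,\eta}$. The isomorphism takes $v\in\kappa(L_i)$ to the section $\phi_v(f)=\widehat f+t\,v(\widehat f)$ modulo $t^2$.
\end{prop}
\begin{proof}
The endomorphisms of $(i,\Theta)$ are the horizontal sections for the flat connection
\[
D_\Theta=D+[\Theta,\cdot]_\star=\nabla+t(\eta+d_\Pi\theta_i)+O(t^2).
\]
Solving $D_\Theta T=T\nabla$ order by order on a ball gives a series $T=1+tT_1+\cdots$ of fiberwise operators, and $f\mapsto T\widehat f$ is a standard section. We may take for $T_1$ any solution of $\nabla T_1+\eta+d_\Pi\theta_i=0$, in particular $T_1=v$. Since $v$ is a derivation, the resulting section $\phi_v$ is special. The map $v\mapsto\phi_v$ is a morphism of $\Omega^1_\Pi$-torsors.

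Modulo $t^3$ the difference $[\phi_v(f),\phi_v(g)]_\star-t\phi_v(\{f,g\})$ equals
\[
t^2\bigl(\rho(\widehat f,\widehat g)+\{v\widehat f,\widehat g\}+\{\widehat f,v\widehat g\}-v\{\widehat f,\widehat g\}\bigr)=-t^2(d_\Pi v-\rho)(\widehat f,\widehat g).
\]
Hence $c(\phi_v)=c(v)$. Finally, let $u\equiv\widehat fs_{ij}\pmod t$ be an isomorphism. Conjugation by $u$ equals $1+t\,d_\Pi\log(\widehat fs_{ij})$ modulo $t^2$. So it acts on the sections $\phi_v$ as $fe_{ij}$ acts in $\kappa_{\rho,\eta}$.
\end{proof}

\section{Formality morphisms}\label{section: formality}

\subsection{Formality chains}
Let $A=\CC[y_1,\dots,y_n]$, $W=\operatorname{Der}A$, $V^p=\bigwedge^p_AW$ and $G=GL_n(\CC)$. Let $C^\bullet$ be the complex of normalized polydifferential operators on $A$. Put $\fg=C^\bullet[1]$ and $\fs=V^\bullet[1]$. The Hochschild--Kostant--Rosenberg map $\hkr\colon\fs\to\fg$ identifies $\fs$ with the cohomology Lie algebra of $\fg$. On bi-vectors it is $\hkr(P)(f,g)=\frac12P(f,g)$.

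The graded Lie algebra $\fw=W\ltimes(A/\CC)[1]$ acts on $\fg$ and on $\fs$ by the adjoint action, and $\hkr$ commutes with it. An \emph{equivariant DGLA} is a DGLA with a rational action of $G$ and an action of $\fw$ by derivations which commute with the differential. We require the action of $\fw$ to be $G$-equivariant and to restrict on $\mathfrak{gl}_n\subset W$ to the derivative of the action of $G$. \emph{Weight} means eigenvalue of the Euler vector field.

\begin{definition}
A \emph{formality chain} is a zigzag of quasi-isomorphisms of equivariant DGLA which joins $\fs$ to $\fg$ and induces $\hkr$ on cohomology.
\end{definition}

Identify $\cJ$ with the completed symmetric algebra of the cotangent bundle, as a $C^\infty$ bundle of algebras. In a local frame $\nabla=d+\vartheta$, where $\vartheta$ is a $1$-form with values in formal vector fields. For an equivariant DGLA $\fl$, let $\DR(\fl)$ be the space of forms on $X$ with values in the associated bundle, completed in the direction of increasing weight. It is a DGLA with differential $d+d_\fl+\vartheta+\overline b$.

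An acyclic complex of rational $G$-modules is equivariantly contractible. Filtering by the degree of forms, we see that $\DR$ preserves quasi-isomorphisms. In the same way, the Hochschild--Kostant--Rosenberg theorem shows that the inclusion $\DR(\fg)\subset\fg_{\DR}(\cJ)_{\overline b}$ is a quasi-isomorphism. So a formality chain induces a bijection between gauge classes of Maurer--Cartan elements of $t\DR(\fs)[[t]]$ and classes of deformations of $\cS$.

The formality isomorphisms of \cite{BGNT15} are of this kind. They are obtained by applying fiberwise the zigzag of \cite{DTT}, which depends on a choice such as a Drinfeld associator. That zigzag is functorial in the algebra and commutes with the action of functions (\cite{BGNT15}, 2.2 and 2.3). Its $L_\infty$ arrow can be replaced by two strict ones through the bar-cobar construction. The choice of completion does not affect the bijection, since the natural maps between the different versions commute with the arrows of the zigzag.

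\subsection{From chains to morphisms}
For an equivariant DGLA $\fl$ put
\[
K(\fl)=\prod_{p\geq1,\ q\geq0}\Hom_G\Bigl(S^p(\fs[1])\otimes S^q\bigl((\fw/\mathfrak{gl}_n)[1]\bigr),\ \fl\Bigr).
\]
This is the kernel of the restriction map $C^\bullet(\fw\ltimes\fs,G;\fl)\to C^\bullet(\fw,G;\fl)$ of relative Chevalley--Eilenberg complexes, where $\fs$ acts on $\fl$ by zero. It is a DGLA, complete with respect to the filtration by $p$.

Let $\gamma$ be a Maurer--Cartan element of $t\DR(\fs)[[t]]$. Locally, $\vartheta+\overline b+\gamma$ is a Maurer--Cartan form with values in the completion of $\fw\ltimes\fs$. Therefore
\[
\ev_\gamma(\Psi)=\sum_{p,q}\frac1{p!\,q!}\Psi_{p,q}(\gamma,\dots,\gamma;\ \vartheta+\overline b,\dots,\vartheta+\overline b)
\]
defines a morphism of DGLA $\ev_\gamma\colon K(\fl)\to t\DR(\fl)[[t]]$, natural in $\fl$. The sum is finite in each weight and each power of $t$. It is independent of the frame because the cochains are relative to $G$.

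\begin{definition}
A \emph{formality morphism} is a Maurer--Cartan element $\cU$ of $K(\fg)$ such that $\cU_{1,0}\colon\fs\to\fg$ induces $\hkr$ on cohomology. We denote by $\cC_{\cU,\gamma}$ the deformation $\cC_\mu$ with $\mu=\ev_\gamma(\cU)$.
\end{definition}

\begin{lemma}\label{lemma: chain}
The bijection induced by a formality chain is $\gamma\mapsto\cC_{\cU,\gamma}$ for some formality morphism $\cU$.
\end{lemma}
\begin{proof}
Filter $K(\fl)$ by $p$, and then each graded piece by $q$. Both filtrations are complete, and only the differential of $\fl$ survives. Since rational $G$-modules are semisimple, $K$ takes quasi-isomorphisms to filtered quasi-isomorphisms. These induce bijections on gauge classes of Maurer--Cartan elements, by the filtered Goldman--Millson theorem (\cite{DR}).

The identity map of $\fs$ is a Maurer--Cartan element of $K(\fs)$, and $\ev_\gamma$ sends it to $\gamma$. Transport its class along the chain to the class of an element $\cU\in K(\fg)$. By naturality of $\ev_\gamma$, the class of $\gamma$ is transported to that of $\ev_\gamma(\cU)$.
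\end{proof}

\subsection{Invariant operators}
Let $\dv\colon V^p\to V^{p-1}$ be the divergence with respect to the standard volume form.

\begin{lemma}\label{lemma: linear}
$H^i(W,G;\Hom(V^p,V^{p-1}))=0$ for $i=0,1$ and $1\leq p\leq n$.
\end{lemma}
\begin{proof}
Let $T$ be the space of constant vector fields and let $W_{\geq k}$ be the part of $W$ of weight at least $k$. The $(W,G)$-module $V^{p-1}$ is coinduced from the $(W_{\geq0},G)$-module $\bigwedge^{p-1}T$. By Shapiro's lemma the cohomology is that of the complex with terms
\[
\Hom_G\Bigl(\textstyle\bigwedge^iW_{\geq1}\otimes V^p,\ \bigwedge^{p-1}T\Bigr).
\]
The target has weight $1-p$, and the weights of $V^p$ are at least $-p$. So the terms for $i=0$ and $i=1$ are
\[
\textstyle\Hom_G(T^*\otimes\bigwedge^pT,\bigwedge^{p-1}T),\qquad \Hom_G(S^2T^*\otimes T\otimes\bigwedge^pT,\bigwedge^{p-1}T).
\]
Both are one-dimensional by Pieri's rule. The first is spanned by $P\mapsto(\dv P)(0)$. Its coboundary $(\xi,P)\mapsto\pm(\iota_{d\dv\xi}P)(0)$ is not zero.
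\end{proof}

\begin{lemma}\label{lemma: quadratic}
Every $W$-equivariant quadratic map $E\colon V^2\to V^2$ is a constant multiple of $P\mapsto L_{\dv P}P$. In particular, its extension to formal bi-vectors vanishes on the Poisson ones.
\end{lemma}
\begin{proof}
Equivariance under translations and dilations shows that $E$ is a differential operator with constant coefficients, homogeneous of total order two. By the invariant theory of $G$ it is a linear combination of contractions of $P^{ab}\partial_k\partial_lP^{cd}$ and $\partial_kP^{ab}\partial_lP^{cd}$, skew-symmetrized in the two free indices $i,j$.

Put $m=\dv P$, so that $m^i=\partial_jP^{ij}$. The contractions $P^{kl}\partial_k\partial_lP^{ij}$ and $P^{ij}\partial_k\partial_lP^{kl}$ vanish. The contractions $m^im^j$ and $\partial_kP^{li}\partial_lP^{kj}$ are symmetric. There remain $m^k\partial_kP^{ij}$ and $P^{ki}\partial_km^j$. Hence
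\[
E(P)=c_1\,m^k\partial_kP+c_2\,L_mP .
\]
Both terms vanish identically if $n\leq2$. Let $n\geq3$, and let $\xi$ be a vector field of divergence zero. The second term is equivariant under $\xi$. For the first, the defect is
\[
L_\xi(m^k\partial_kP)-[\xi,m]^k\partial_kP-m^k\partial_kL_\xi P=m(\xi^k)\partial_kP-m^kL_{\partial_k\xi}P .
\]
For $P=y_2\,\partial_1\wedge\partial_2$ and $\xi=y_1^2\partial_3$ this equals $2y_2\,\partial_3\wedge\partial_2$. So $c_1=0$. The last assertion holds because the divergence of a Poisson bi-vector preserves it.
\end{proof}

\subsection{The normal form}
Call a formality morphism \emph{normalized} if $\cU_{1,0}=\hkr$ and $\cU_{1,1}(\,\cdot\,;\xi)=0$ for all $\xi\in W$.

\begin{prop}\label{prop: normal form}
{~}
\begin{enumerate}
\item Every formality morphism is gauge equivalent to a normalized one.
\item If $\exp(h)$ takes a normalized formality morphism to a normalized one, then $h_{1,0}$ vanishes on $V^2$.
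\item If $\cU$ is normalized and $P$ is a formal Poisson bi-vector, then the bi-differential operator $\cU_{2,0}(P,P)$ is symmetric.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The part of $\cU$ with $p=1$ is a cocycle in $C^\bullet(\fw,G;\Hom(\fs,\fg))$. Gauge transformations change it by arbitrary coboundaries. Composition with $\hkr$ is a quasi-isomorphism from $C^\bullet(\fw,G;\Hom(\fs,\fs))$ to this complex. So we may assume that $\cU_{1,q}=\hkr\circ u_q$, where $u=(u_q)$ is a cocycle and $u_0$ is the identity.

The restriction of $u_1$ to $W$ is a $1$-cocycle with values in $\prod_p\Hom(V^p,V^{p-1})$. By Lemma \ref{lemma: linear} it is the coboundary of a $G$-invariant $0$-cochain. Subtract the coboundary of that cochain from $u$. This leaves $u_0$ unchanged, because the differential of $\fs$ is zero.

(2) Comparison of the $(1,0)$ components gives $\delta h_{1,0}=0$, so $h_{1,0}$ maps $V^2$ to $V^1\subset C^1$. Since $\delta$ vanishes on $C^0$, comparison of the $(1,1)$ components shows that this map is $W$-equivariant. It is zero by Lemma \ref{lemma: linear}.

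(3) For any $P\in V^2$ let $E(P)$ be the skew-symmetric part of $\psi=\cU_{2,0}(P,P)$. The Maurer--Cartan equation gives
\[
\delta\psi=\pm\bigl([\hkr P,\hkr P]-\hkr[P,P]\bigr).
\]
The right-hand side changes sign when the order of its three arguments is reversed. For $\psi'(f,g)=\psi(g,f)$ one has $\delta\psi'(f,g,h)=-\delta\psi(h,g,f)$. Hence $\delta\psi'=\delta\psi$. Thus $E(P)$ is a skew-symmetric Hochschild cocycle, that is, a bi-vector.

Next evaluate the Maurer--Cartan equation on $(P,P;\xi)$ with $\xi\in W$. The terms which contain $\cU_{1,1}$ vanish, and we are left with
\[
L_\xi\,\cU_{2,0}(P,P)-2\,\cU_{2,0}(L_\xi P,P)=\pm\,\delta\,\cU_{2,1}(P,P;\xi).
\]
The coboundary of an element of $C^1$ is symmetric. So $E$ is $W$-equivariant, and Lemma \ref{lemma: quadratic} applies.
\end{proof}

As in \ref{subsection: algebroid}, a Maurer--Cartan element $\gamma$ of $t\DR(\fs)[[t]]$ amounts to a triple $(P,D,R)$ which reduces to $(0,\nabla,b)$ modulo $t$. Here $P\in\cV^2[[t]]$, $D$ is a connection by derivations of $\cJ[[t]]$, and
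\begin{equation}\label{Poisson triple}
[P,P]=0,\qquad DP=0,\qquad D^2=P(R,\cdot),\qquad DR=\nabla b .
\end{equation}
The lowest order terms of these equations show that
\begin{equation}\label{expansion}
P=t\widehat\pi+t^2\rho+O(t^3),\qquad D=\nabla+t\eta+O(t^2),
\end{equation}
where $\pi$ is a Poisson bi-vector on $X$ and $(\rho,\eta)$ satisfies \eqref{pair}.

\begin{cor}\label{cor: limit}
For every formality morphism $\cU$, the algebroid $\cC_{\cU,\gamma}$ is a deformation of $\cS$ along $\pi$, and its quasi-classical limit is canonically isomorphic to $\kappa_{\rho,\eta}$.
\end{cor}
\begin{proof}
Suppose first that $\cU$ is normalized. The $0$-form part of $\ev_\gamma(\cU)$ is
\[
t\hkr(\widehat\pi)+t^2\bigl(\hkr(\rho)+\tfrac12\cU_{2,0}(\widehat\pi,\widehat\pi)\bigr)+O(t^3),
\]
and $\cU_{2,0}(\widehat\pi,\widehat\pi)$ is symmetric. Modulo $t^2$, the $1$-form part differs from that of $\gamma$ by $t\,\cU_{1,1}(\widehat\pi;\vartheta)=0$. So Proposition \ref{prop: limit from jets} applies.

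In general, a gauge transformation which normalizes $\cU$ induces, through $\ev_\gamma$, an equivalence of deformations. By Proposition \ref{prop: normal form}(2), two such equivalences differ by one which acts on $\cJ[[t]]$ as the identity modulo $t^2$. The latter fixes every $\phi_v$.
\end{proof}

\section{Identification of the quasi-classical limit}\label{section: identification}

\subsection{From twisted Poisson structures to jets}\label{subsection: beta}
Let $X$ be a $C^\infty$ manifold and let $H$ represent the de Rham class of $\cS$. After adding a scalar form to $b$ we have $\nabla b=H$.

Let $\cA^{p,q}$ be the sheaf of $p$-forms with values in jets of $q$-forms. These are the forms of bidegree $(p,q)$ on the formal neighborhood of the diagonal in $X\times X$. Their differential is $d=\nabla+\widehat d$, and the jet map on forms is $\pr_2^*$. Choose a $2$-form $\beta$ on this neighborhood with
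\begin{equation}\label{beta}
d\beta=\pr_2^*H-\pr_1^*H,\qquad \beta^{2,0}=-b .
\end{equation}
Such a form exists. The formal Poincar\'e lemma gives a solution $\beta_0$ of the first equation. Then $b+\beta_0^{2,0}$ is $\nabla$-closed, hence equal to $\nabla\lambda$ for a global $\lambda\in\cA^{1,0}$, and we take $\beta=\beta_0-d\lambda$.

The remaining step in the bijection of Theorem \ref{thm: BGNT} assigns to $\pi_t$ a Maurer--Cartan element $\gamma$ of $t\DR(\fs)[[t]]$ (\cite{BGNT15}, Section 5). One takes the jet $\widehat\pi_t$ and applies the exponential of the operator of contraction with $\beta$. This is the gauge transformation of \cite{SW}. Contraction with $\beta^{1,1}$ is linear in the bi-vector, and contraction with $\beta^{0,2}$ is quadratic. So the coefficients \eqref{expansion} of $\gamma$ are
\begin{equation}\label{rho eta}
\rho=\widehat\pi_2-\tpi(\beta^{0,2}),\qquad \eta=\tpi(\beta^{1,1}).
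\end{equation}
Here $\tpi(dx\wedge\lambda)=dx\otimes\tpi(\lambda)$ for $dx\in\cA^1$ and $\lambda\in\cA^{0,1}$. In particular $\tpi(\widehat d\theta_i)=-d_\Pi\theta_i$. The signs in \eqref{rho eta} are the ones for which \eqref{third order} and \eqref{beta} imply \eqref{pair}.

The auxiliary choices $(s_{ij},\theta_i,\beta)$ determine a connective structure with curving on $\cS$. Put $\beta_i=\beta-d\theta_i+\pr_1^*B_i$. By \eqref{jet data} and \eqref{beta},
\[
\beta_i^{2,0}=0,\qquad d\beta_i=\pr_2^*H,\qquad \beta_j-\beta_i=d(\widehat d\log s_{ij}).
\]
In particular $\nabla\beta_i^{1,1}=0$, so that
\[
\cE(L_i)=\{\epsilon\in\cA^{0,1} : \nabla\epsilon+\beta_i^{1,1}=0\}
\]
is an $\Omega^1$-torsor. Let $fe_{ij}$ act by $\epsilon\mapsto\epsilon+\widehat d\log(\widehat fs_{ij})$. For $\epsilon\in\cE(L_i)$ the form $\beta_i+d\epsilon$ has bidegree $(0,2)$, and its differential has bidegree $(0,3)$. It is therefore horizontal:
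\begin{equation}\label{curving}
\beta^{0,2}+\widehat d\epsilon=\pr_2^*\,c_{L_i}(\epsilon),\qquad dc_{L_i}(\epsilon)=H .
\end{equation}
This defines a connective structure with curving $(\cE,c_L)$ of curvature $H$.

Up to isomorphism, every connective structure with curving of curvature $H$ arises in this way. Indeed, two of them differ by a global closed $2$-form $B$, and adding $\pr_2^*B$ to $\beta$ adds $B$ to the curving.

\subsection{Proof of the conjecture}

\begin{thm}\label{thm: conjecture}
Let $\cS$ be a gerbe on a $C^\infty$ manifold, equipped with a connective structure with curving $(\cE,c_L)$ of curvature $H$. Let $\pi_t=t\pi+t^2\pi_2+\cdots$ be an $H$-twisted Poisson structure. Let $\cC$ be the deformation of $\cS$ which corresponds to $\pi_t$ under any formality chain or formality morphism, with auxiliary choices which determine $(\cE,c_L)$.

Then the quasi-classical limit of $\cC$ is equivalent to $\cS$ with the $\Pi$-structure
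\[
L\mapsto\bigl(\tpi\cE(L),\ \tpi(c_L)-\pi_2\bigr).
\]
The equivalence is the identity on $\cS$. It is given by $\epsilon\mapsto\phi_{\tpi(\epsilon)}$, whatever the choice of formality. Thus Conjecture 8.1 of \cite{QCL} holds.
\end{thm}
\begin{proof}
By Lemma \ref{lemma: chain} and Corollary \ref{cor: limit}, the map $v\mapsto\phi_v$ identifies the quasi-classical limit with $\kappa_{\rho,\eta}$ for the pair \eqref{rho eta}. This pair does not involve the formality morphism. We have
\[
\eta+d_\Pi\theta_i=\tpi(\beta^{1,1}-\widehat d\theta_i)=\tpi(\beta_i^{1,1}).
\]
So $\epsilon\mapsto v=\tpi(\epsilon)$ maps $\cE(L_i)$ to $\kappa(L_i)$ and induces an isomorphism of torsors $\tpi\cE(L_i)\cong\kappa(L_i)$. It commutes with the action of $fe_{ij}$, because $\tpi(\widehat d\log u)=d_\Pi\log u$ for $u\in\cJ^\times$. Finally,
\[
d_\Pi v-\rho=\tpi(\widehat d\epsilon+\beta^{0,2})-\widehat\pi_2 .
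\]
By \eqref{curving} this is the jet of $\tpi(c_{L_i}(\epsilon))-\pi_2$.
\end{proof}

\begin{remark}
The conjecture has to be read with the same curving on both sides, as in the theorem. Adding a closed form $B$ to the curving in \eqref{predicted} alone would change that $\Pi$-structure by the Poisson cohomology class of $\tpi(B)$.
\end{remark}

\subsection{The image of the quasi-classical limit}
Let $X$ be $C^\infty$ or complex. Let $\mathfrak{h}$ be the DGLA $\Gamma(X;\cA^\bullet\otimes\cV^\bullet)[1]$, with the fiberwise Schouten bracket and the total differential $\mathrm{d}=\nabla+[\widehat\pi,\cdot]$. Its cohomology is Poisson cohomology: $H^k(\mathfrak{h})=H^{k+1}(X;\Omega^\bullet_\Pi)$.

We write elements of $\mathfrak{h}^1$ as triples $x=(\rho,\eta,r)$, with the same sign conventions as in \eqref{Poisson triple}. Thus the components of $\mathrm{d}x+\frac12[x,x]$ are, up to constant factors,
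\[
[P,P],\quad DP,\quad D^2-P(r,\cdot),\quad Dr,\qquad\text{where } P=\widehat\pi+\rho,\ \ D=\nabla+\eta .
\]

\begin{thm}\label{thm: criterion}
Let $\kappa\cong\kappa_{\rho,\eta}$ be a $\Pi$-structure on $\cS$ and put $x_1=(\rho,\eta,b)$. The pair $(\cS,\kappa)$ is the quasi-classical limit of a DQ-algebroid if and only if there exist $x_2,x_3,\dots\in\mathfrak{h}^1$ with
\begin{equation}\label{Massey}
\mathrm{d}x_m+\frac12\sum_{p=1}^{m-1}[x_p,x_{m-p}]=0\qquad\text{for all } m\geq2 .
\end{equation}
Consequently, $\cS$ admits a deformation along $\pi$ if and only if $[\cS]$ has a lift as in \eqref{L} for which \eqref{Massey} is solvable.
\end{thm}
\begin{proof}
The substitution $(P,D,R)\mapsto(P/t,D,tR)$ preserves the first three equations of \eqref{Poisson triple} and turns the last into $D(tR)=t\nabla b$. Write
\[
(P/t-\widehat\pi,\ D-\nabla,\ tR)=\sum_{m\geq1}t^mx_m .
\]
In order $t$ the equations are \eqref{pair}. In order $t^m$ with $m\geq2$ they are \eqref{Massey}. So \eqref{Massey} is solvable exactly when some Maurer--Cartan element $\gamma$ has coefficients $(\rho,\eta)$ in \eqref{expansion}. In that case $\kappa$ is the quasi-classical limit of $\cC_{\cU,\gamma}$, by Corollary \ref{cor: limit}.

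Conversely, a DQ-algebroid with quasi-classical limit $(\cS,\kappa)$ is a deformation of $\cS$, hence equivalent to some $\cC_{\cU,\gamma'}$. By Corollary \ref{cor: limit} and Lemma \ref{lemma: pairs}, the coefficients of $\gamma'$ satisfy $(\rho,\eta)=(\rho'+d_\Pi w,\eta'-\nabla w)$ for some $w$. The transform of $\gamma'$ by the automorphism $\exp(tw)$ of $\cJ[[t]]$ has coefficients $(\rho,\eta)$.
\end{proof}

Since $\mathrm{d}x_1$ is a scalar form, it is central, and $[x_1,x_1]$ is a cocycle. Its class in $H^3(X;\Omega^\bullet_\Pi)$ is the first obstruction to realizing $\kappa$. The rest of the paper shows that the conditions \eqref{Massey} cannot be dropped or truncated.

\section{Obstructions in corank one}\label{section: corank one}
From here on $X$ is a $C^\infty$ manifold. The Poisson bi-vectors which we construct are real, while deformations are allowed complex coefficients.

\subsection{Coupling}\label{subsection: coupling}
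Put $\pi_t=tp$. Then \eqref{twisted} becomes the condition
\begin{equation}\label{rescaled}
p\equiv\pi \pmod t,\qquad p \text{ is $tH$-twisted Poisson.}
\end{equation}
The gerbe admits a deformation modulo $t^{m+2}$ if and only if \eqref{rescaled} is solvable modulo $t^m$. In particular, \eqref{L} means solvability modulo $t^2$. The substitution $t\mapsto\lambda t$ shows that solvability is unchanged when $H$ is multiplied by $\lambda\in\CC^\times$. We therefore ignore the constant factor between $[H]$ and the class of $\cS$ in $H^2(X;\cO^\times)=H^3(X;\ZZ)$.

Let $X=N\times Z$. A bi-vector whose component along $N$ is non-degenerate is uniquely the sum of a vertical bi-vector $\Lambda$ and the horizontal lift of $F^{-1}$ for a connection on $X\to N$. Here $F$ is a $2$-form on $N$ depending on the point of $Z$, and the inverse of $dx\wedge dy$ is $\partial_x\wedge\partial_y$. By \cite{Vor}, the bi-vector is Poisson if and only if
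\begin{itemize}
\item $\Lambda$ is Poisson and parallel,
\item $F$ is covariantly closed,
\item the curvature of the connection is $-\Lambda(F,\cdot)$.
\end{itemize}
Suppose that locally $H=dB$, where $B$ is also a $2$-form on $N$ depending on the point of $Z$. By the gauge transformation of \cite{SW}, the bi-vector is $tH$-twisted Poisson if and only if the three conditions hold with $F+tB$ in place of $F$. These equivalences are algebraic and hold over $\CC[t]/t^m$ as well.

In this section $Z$ is a line or a circle with coordinate $z$, and a prime denotes $\partial_z$. The bi-vector $\pi$ is given by a family $\omega_z$ of symplectic forms on $N$, and $H$ is pulled back from $N$. Then $\Lambda=0$, and the connection is $dz=\alpha$ for a family of $1$-forms $\alpha=t\alpha_1+t^2\alpha_2+\cdots$ on $N$. With $F=\omega_z+tF_1+\cdots$, condition \eqref{rescaled} reads
\begin{equation}\label{corank one}
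d\alpha+\alpha\wedge\alpha'=0,\qquad dF+\alpha\wedge F'=-tH .
\end{equation}

\subsection{A five-dimensional torus}

\begin{prop}\label{prop: five}
There are a regular Poisson structure and a gerbe on $T^5$ which satisfy \eqref{L} and admit no deformation modulo $t^5$.
\end{prop}
\begin{proof}
Let $e_1,\dots,e_4$ be the standard closed $1$-forms on $N=T^4$, and let $z$ be an angle. Put $H=e_1\wedge e_2\wedge e_3$ and
\[
\omega_z=\cos z\,(e_1\wedge e_2+e_3\wedge e_4)+\sin z\,(e_1\wedge e_3+e_4\wedge e_2).
\]
Both $\omega_z$ and $\omega_z'$ are symplectic. The form $a=\cos z\,e_2+\sin z\,e_3$ satisfies $a\wedge\omega_z'=-H$. So $\alpha=ta$, $F=\omega_z$ solves \eqref{corank one} modulo $t^2$.

In any solution, $\alpha_1$ is closed and $[\alpha_1]\cup[\omega_z']=-[H]$. Cup product with $[\omega_z']$ is injective on $H^1(T^4;\CC)$, so $[\alpha_1]=[a]$. Then $[\alpha_1\wedge\alpha_1']=[e_2\wedge e_3]\neq0$, and the equation $d\alpha_2+\alpha_1\wedge\alpha_1'=0$ has no solution.
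\end{proof}

\subsection{Prescribed cup products}
Let $\Gamma$ be a group given by $k$ generators and finitely many relators, all in the commutator subgroup of the free group. Let $r\geq1$.

\begin{lemma}\label{lemma: manifold}
There is a closed manifold $M$ with fundamental group $\Gamma$ and $H^3(M;\ZZ)=\ZZ^r$ for which the cup product map
\[
H^2(M;\RR)\to\Hom\bigl(H^1(M;\RR),H^3(M;\RR)\bigr)=\Hom(\RR^k,\RR^r)
\]
is surjective.
\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_r$ be copies of the connected sum of $k$ copies of $S^1\times S^2$. Each has a cell structure with $1,k,k,1$ cells in dimensions $0,1,2,3$. Glue all the $Y_j$ and the presentation complex of $\Gamma$ along their $1$-skeleta.

The resulting complex $Y$ has fundamental group $\Gamma$, and its cellular differential is zero. So $H^1(Y)=H^1(Y_j)$ for each $j$, $H^3(Y)=\bigoplus_jH^3(Y_j)$, and $H^2(Y)$ maps onto $\bigoplus_jH^2(Y_j)$. Poincar\'e duality on the $Y_j$ gives the surjectivity for $Y$.

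Embed a $3$-dimensional simplicial model of $Y$ in $\RR^8$ and let $M$ be the boundary of a smooth regular neighborhood. By general position the map $M\to Y$ is $4$-connected.
\end{proof}

Given a smooth map $S\colon\RR\to\Hom(\RR^k,\RR^r)$, choose a smooth family of real closed $2$-forms $\sigma_z$ on $M$ with $a\cup[\sigma_z']=-S(z)a$ for all $a\in H^1(M;\RR)$. Let $X(\Gamma,S)$ be the manifold $T^*M\times\RR$ with the Poisson structure given by the symplectic forms $\omega_z=\omega_{\mathrm{can}}+\sigma_z$. It is regular of corank one, and its gerbes are classified by $\ZZ^r$.

\begin{lemma}\label{lemma: flat}
Let $[H]=h\neq0$ and $2\leq m\leq\infty$. On $X(\Gamma,S)$, condition \eqref{rescaled} is solvable modulo $t^m$ if and only if there is a family $\alpha=t\alpha_1+\cdots$ of $1$-forms on $M$ with
\[
d\alpha+\alpha\wedge\alpha'\equiv0 \pmod{t^m},\qquad S(z)[\alpha_1(z)]=h\quad\text{for all } z .
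\]
\end{lemma}
\begin{proof}
We take $H$ to be pulled back from $M$. Necessity follows by restricting \eqref{corank one} to the zero section.

For sufficiency put $d_\alpha=d+\alpha\wedge\partial_z$. It is enough to find a family $F\equiv\sigma_z\pmod t$ on $M$ with $d_\alpha F=-tH$, since $\alpha$ and $\omega_{\mathrm{can}}+F$ then solve \eqref{corank one}. By Hodge theory, primitives of exact forms on $M$ can be chosen to depend smoothly on $z$. The form $H+\alpha_1\wedge\sigma_z'$ is exact, so there is a solution modulo $t^2$.

Suppose that $d_\alpha F+tH\equiv t^lE\pmod{t^{l+1}}$ with $2\leq l<m$. Since $d_\alpha^2\equiv0\pmod{t^m}$ and $d_\alpha H=0$, the form $E$ is closed. The class $[\alpha_1(z)]$ is never zero, because $h\neq 0$. By Lemma \ref{lemma: manifold}, cup product with it maps $H^2(M;\CC)$ onto $H^3(M;\CC)$. Hence $E=\alpha_1\wedge\tau'+d\upsilon$ for smooth families $\tau$, $\upsilon$ of $2$-forms with $d\tau=0$. Then $F-t^{l-1}\tau-t^l\upsilon$ is a solution modulo $t^{l+1}$. For $m=\infty$ the corrections converge $t$-adically.
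\end{proof}

\subsection{Obstructions of high order}

\begin{thm}\label{thm: order}
For every $m\geq4$ there are a regular Poisson manifold $(X,\pi)$ of corank one and a gerbe on $X$ which admits a deformation along $\pi$ modulo $t^m$ but not modulo $t^{m+1}$.
\end{thm}
\begin{proof}
Put $l=m-2$. Let $\Gamma$ have two generators $x,y$ and the single relator $[x,[x,\dots,[x,y]\dots]]$, in which $x$ occurs $l-1$ times. Take $r=2$, $S(z)=\operatorname{diag}(1,e^{-z})$ and $h=(1,1)$. The last condition of Lemma \ref{lemma: flat} says that the periods of $\alpha_1\partial_z$ along $x$ and $y$ are
\[
\xi=\partial_z,\qquad\zeta=e^z\partial_z .
\]
Note that $[\xi,\zeta]=\zeta$. The other condition says that $\alpha\,\partial_z$ is a flat connection on $M$ with values in vector fields on $\RR$.

Let $\mathfrak{a}$ be the span of $\xi$ and $\zeta$. The Lie group $\exp(t\mathfrak{a}[t]/t^l)$ is nilpotent of class less than $l$, so any two of its elements define a representation of $\Gamma$. The group is contractible, so the associated flat principal bundle on $M$ is trivial. This gives a connection form which is flat modulo $t^l$ and whose leading term has the required periods.

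Suppose that there were such a connection modulo $t^{l+1}$. Its holonomy would be a homomorphism taking $x$ and $y$ to $\exp(\pm t\xi+\cdots)$ and $\exp(\pm t\zeta+\cdots)$. The relator would go to $\exp(\pm t^l(\ad\xi)^{l-1}\zeta)=\exp(\pm t^l\zeta)\neq1$. So \eqref{rescaled} is solvable modulo $t^l$ and not modulo $t^{l+1}$.
\end{proof}

\subsection{The set of quantizable classes}
Call $C\subseteq\ZZ^r$ a \emph{cone} if $0\in C$ and $\mathbb{Q}h\cap\ZZ^r\subseteq C$ for every $h\in C$.

\begin{thm}\label{thm: cones}
Let $r\geq2$. The following conditions on a subset $C\subseteq\ZZ^r$ are equivalent.
\begin{enumerate}
\item $C$ is a cone.
\item There is a Poisson manifold $(X,\pi)$ with $H^3(X;\ZZ)=\ZZ^r$ on which a gerbe admits a deformation along $\pi$ if and only if its class lies in $C$.
\end{enumerate}
In (2) one may require that $X$ have the homotopy type of a finite complex, that $\pi$ be regular of corank one, and that every gerbe on $X$ satisfy \eqref{L}.
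\end{thm}
\begin{proof}
The zero class is quantizable, by $\pi_t=t\pi$. So (2) implies (1) by the scaling argument of \ref{subsection: coupling}.

Let $C$ be a cone. Enumerate the rational lines which meet $C$ only in $0$ as $\ell_1,\ell_2,\dots$, and let $P_i$ be the orthogonal projection of $\RR^r$ onto $\ell_i$. Define a smooth curve $v(z)$ of real $r\times r$ matrices as follows.
\begin{itemize}
\item On $[i,i+1]$ put $v=1-\chi_i(z)P_i$. Here $\chi_i$ is supported in $(i,i+1)$, has values in $[0,1]$ and attains the value $1$.
\item On $[0,1]$ let $v$ be a loop of invertible matrices, equal to $1$ near the ends, whose values span the space of all matrices.
\item Elsewhere put $v=1$.
\end{itemize}
Since $r\geq2$, the matrix $v(z)$ is never zero. A non-zero $h\in\ZZ^r$ lies in $C$ if and only if $v(z)h\neq0$ for all $z$.

Let $k=r^2(r+1)/2$ and $\Gamma=\ZZ^k$. Identify $\RR^k$ with the space of tensors $a=(a^{ij}_l)$ which are symmetric in $i,j$, and put
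\[
(S(z)a)^i=\sum_{j,l}a^{ij}_l\,v^l_j(z),\qquad X=X(\Gamma,S).
\]
A symmetric matrix can take a given non-zero vector to any vector, so each $S(z)$ is surjective. Hence $S(z)a(z)=h$ has a smooth solution for every $h$. By Lemma \ref{lemma: flat} with $m=2$, all gerbes on $X$ satisfy \eqref{L}.

Suppose that the class $h\neq0$ is quantizable, and put $a(z)=[\alpha_1(z)]$ for $\alpha$ as in Lemma \ref{lemma: flat}. Flatness in order $t^2$ gives $a\cup a'=0$. The map $\bigwedge^2H^1(M;\CC)\to H^2(M;\CC)$ is injective because $\Gamma=\ZZ^k$. Since $a(z)$ is never zero, it follows that $a(z)=f(z)a_0$ with $f$ nowhere zero. Thus
\begin{equation}\label{proportional}
S(z)a_0\in\CC^\times h\qquad\text{for all } z .
\end{equation}
Conversely, suppose that some $a_0\in\CC^k$ satisfies \eqref{proportional}. Define $f$ by $f(z)S(z)a_0=h$, and represent $a_0$ by a closed form. Then $\alpha=tf(z)a_0$ satisfies the conditions of Lemma \ref{lemma: flat} with $m=\infty$. So $h$ is quantizable if and only if \eqref{proportional} holds for some $a_0$.

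The $v(z)$ span all matrices, so \eqref{proportional} forces $(a_0)^{ij}_l=h^ic^j_l$ for some $c^j_l$. By symmetry, $(a_0)^{ij}_l=h^ih^j\lambda_l$ for a complex covector $\lambda$. For tensors of this form,
\[
S(z)a_0=\lambda\bigl(v(z)h\bigr)\,h .
\]
If $h\notin C$, this vanishes for some $z$ whatever $\lambda$ is. If $h\in C$, the covectors which annihilate some $v(z)h$ form the smooth image of a manifold of real dimension $2r-1$. This image has measure zero in $\CC^r$, and any $\lambda$ outside it gives \eqref{proportional}.
\end{proof}

\section{Obstructions in dimension four}\label{section: four}
Our last example is symplectic off a hypersurface, along which its Pfaffian vanishes to infinite order.

\subsection{The equations}
Let $X=T^4$, with coordinates $x,y,z\in\RR/\ZZ$ and an angle $s$. Let $H=dx\wedge dy\wedge dz$. We apply \ref{subsection: coupling} with $N$ the $(x,y)$-torus, $Z$ the $(s,z)$-torus and $B=z\,dx\wedge dy$. Write
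\[
p=F^{-1}(\partial_x+\xi)\wedge(\partial_y+\zeta)+\Lambda,\qquad\Lambda=\nu\,\partial_s\wedge\partial_z ,
\]
where $F$ and $\nu$ are functions on $X$, and $\xi$, $\zeta$ are vector fields on $X$ tangent to $Z$. The bi-vector $p$ is $tH$-twisted Poisson if and only if
\begin{gather}
\partial_x\nu+\xi(\nu)-\nu\dv\xi=0,\qquad \partial_y\nu+\zeta(\nu)-\nu\dv\zeta=0,\label{four one}\\
\partial_x\zeta-\partial_y\xi+[\xi,\zeta]=-\Lambda(F+tz,\cdot).\label{four two}
\end{gather}
Subscripts $0,1,2$ will denote the coefficients of powers of $t$. In this section \emph{flat} means vanishing to infinite order along $z=0$.

\subsection{The Poisson structure}
Let $a$ be a smooth real function on $\RR/\ZZ$ which equals $z^3$ near $0$, equals $\frac12-z$ near $\frac12$, and has no other zeros. For $0<z<1$ put
\[
f(z)=\exp\int_{1/2}^z\frac{1+a'}{a}\,dz,\qquad\text{so that}\quad af'=(1+a')f .
\]
On either side of $0\in\RR/\ZZ$ the function $f$ is a constant multiple of $|z|^3e^{-1/(2z^2)}$. So it extends to a smooth flat function on $\RR/\ZZ$.

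Let $\psi$ be a smooth real function on $(0,1)$, equal to $1$ near $0$ and to $0$ on $[\frac12,1)$. For $0<z<1$ put
\[
u=\psi(z)(\sin s+\log z\,\cos s),\qquad v=\psi(z)(-\cos s+\log z\,\sin s),
\]
and $J=\partial_su\,\partial_zv-\partial_zu\,\partial_sv$. Let $X_g$ denote the Hamiltonian vector field of $g$ for $\Lambda_0=f\,\partial_s\wedge\partial_z$, and set
\[
\nu_0=f,\qquad \xi_0=-X_v,\qquad\zeta_0=X_u,\qquad F_0=K-fJ .
\]
All derivatives of $u$ and $v$ grow at most like powers of $1/z$. So $\xi_0$, $\zeta_0$ and $fJ$ extend smoothly to $X$ and are flat. Choose the constant $K$ so that $F_0>0$. The fields $\xi_0$, $\zeta_0$ preserve $\Lambda_0$, and $[\xi_0,\zeta_0]=X_{fJ}=-X_{F_0}$. Hence these data define a Poisson bi-vector $\pi$ on $T^4$.

\begin{prop}\label{prop: four}
For this $\pi$ and $H$, condition \eqref{rescaled} is solvable modulo $t^2$ but not modulo $t^3$.
\end{prop}
\begin{proof}
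For a solution modulo $t^2$, take $\nu_1=0$ and
\[
\xi_1=\cos s\,\partial_s-a\sin s\,\partial_z,\qquad \zeta_1=\sin s\,\partial_s+a\cos s\,\partial_z .
\]
These fields preserve $\Lambda_0$ because $af'=(1+a')f$. This gives \eqref{four one}, and also $[\xi_1,\zeta_0]+[\xi_0,\zeta_1]=X_g$ with $g=\xi_1(u)+\zeta_1(v)$. One computes that $g=1$ near $z=0$ and $g=0$ near $z=1$. So $F_1=-z-g$ extends from $0<z<1$ to a smooth function on the torus, and \eqref{four two} holds modulo $t^2$.

Now let $(F,\xi,\zeta,\nu)$ be any solution modulo $t^3$. A bar will denote the mean over $x$ and $y$.

\emph{Step 1: periods.} On $0<z<1$ the bi-vector $p$ is invertible, and its inverse $\Omega$ satisfies $d\Omega=-tH$. The restriction of $\Omega$ to an $(x,y)$-torus is $(F+Q)\,dx\wedge dy$, where
\begin{equation}\label{Q}
\nu Q=\det(\xi,\zeta):=\xi^s\zeta^z-\xi^z\zeta^s .
\end{equation}
By Stokes' theorem, $\overline F+\overline Q+tz$ is constant on $0<z<1$. From \eqref{Q},
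\[
Q_0=fJ,\qquad Q_1=\xi_1(u)+\zeta_1(v)-\nu_1J .
\]
In particular $Q_1=0$ near $z=1$. Since $F$ is smooth on the torus, we conclude that
\begin{equation}\label{limit}
\overline{Q_1}\to1\quad\text{as } z\to0^+,\qquad \overline{Q_2}\ \text{is bounded.}
\end{equation}

\emph{Step 2: $\nu_1$ is flat.} By \eqref{four one} in order $t$, the functions $\partial_x\nu_1$ and $\partial_y\nu_1$ are flat. Hence so is $\nu_1-\overline{\nu_1}$. Take the mean of \eqref{Q} in order $t^2$. Since $Q_1=O(1/z)$ and $\overline{Q_2}$ is bounded, the difference
\[
\overline{\det(\xi_1,\zeta_1)}-\overline{\nu_1}\,\overline{Q_1}
\]
decays faster than any power at both ends of the interval $0<z<1$. The first term is smooth on the torus, and the second vanishes near $z=1$. So the first term is flat. At the other end, \eqref{limit} now shows that $\overline{\nu_1}$ is flat.

\emph{Step 3: the means of $\xi_1$ and $\zeta_1$.} Take the mean of \eqref{four one} in order $t$ and divide by $f$. The quotients of $\xi_0$, $\zeta_0$ and their divergences by $f$ grow at most like powers of $1/z$. By Step 2, therefore, $\overline{\xi_1^z}f'/f$ and $\overline{\zeta_1^z}f'/f$ are bounded as $z\to0^+$. Hence $\overline{\xi_1^z}$ and $\overline{\zeta_1^z}$ are $O(z^3)$.

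Along $z=0$ write $\overline{\xi_1}=A_1(s)\partial_s$ and $\overline{\zeta_1}=A_2(s)\partial_s$. As $z\to0^+$,
\[
\overline{Q_1}=A_1\cos s+A_2\sin s+(A_2\cos s-A_1\sin s)\log z+o(1).
\]
By \eqref{limit}, $A_1=\cos s$ and $A_2=\sin s$. Therefore $[\overline{\xi_1},\overline{\zeta_1}]=\partial_s$ along $z=0$.

\emph{Step 4: the contradiction.} Since $\nu_0$, $\nu_1$ and $dF_0$ are flat, the right-hand side of \eqref{four two} is flat modulo $t^3$. So the vector fields
\[
\partial_x\zeta_1-\partial_y\xi_1,\qquad \partial_x\zeta_2-\partial_y\xi_2+[\xi_1,\zeta_1]
\]
are flat. Flatness of the first means that, on the level of Taylor series in $z$, the form $\xi_1dx+\zeta_1dy$ is closed on the $(x,y)$-torus. It then differs from its mean by an exact form, so $\overline{[\xi_1,\zeta_1]}$ and $[\overline{\xi_1},\overline{\zeta_1}]$ have the same Taylor series. Flatness of the second shows that this series is zero, contrary to Step 3.
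\end{proof}

\subsection{The range of dimensions}

\begin{thm}\label{thm: dimension}
On a $C^\infty$ manifold of dimension at most three, every gerbe admits a deformation along every Poisson bi-vector. For every $d\geq4$ there are a real Poisson bi-vector and a gerbe on $T^d$ which satisfy \eqref{L} and admit no deformation modulo $t^5$. Thus the converse of Theorem 7.5 of \cite{QCL} holds for all $C^\infty$ manifolds of dimension $d$ if and only if $d\leq3$.
\end{thm}
\begin{proof}
In dimension at most three, $\pi$ has rank at most two. So $\tpi(H)=0$, and $\pi_t=t\pi$ solves \eqref{twisted}.

For $d\geq4$ write $T^d=Y\times T^{2k}$, where $Y$ is the torus of Proposition \ref{prop: four} or of Proposition \ref{prop: five}. Give $T^{2k}$ a symplectic structure and $T^d$ the product Poisson structure, and pull $H$ back from $Y$. A solution of \eqref{rescaled} modulo $t^2$ on $Y$ gives one on the product. So \eqref{L} holds.

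Suppose that $p$ is a solution modulo $t^3$ on the product. Its component along $T^{2k}$ is non-degenerate. Hence every function $g$ on $Y=Y\times\{0\}$ has an extension whose Hamiltonian vector field is tangent to $Y$, and the restriction $X_g$ of this field to $Y$ depends only on $g$. The Dirac bracket $\{g,g'\}=X_g(g')$ satisfies the twisted Jacobi identity, by restriction from the product. It is a solution of \eqref{rescaled} modulo $t^3$ on $Y$, which does not exist.
\end{proof}

\begin{thebibliography}{BGNT17}

\bibitem[BCG97]{BCG}
M.~Bertelson, M.~Cahen, and S.~Gutt.
\newblock Equivalence of star products.
\newblock {\em Classical Quantum Gravity}, 14(1A):A93--A107, 1997.

\bibitem[BDW12]{BDW}
H.~Bursztyn, V.~Dolgushev, and S.~Waldmann.
\newblock Morita equivalence and characteristic classes of star products.
\newblock {\em J. Reine Angew. Math.}, 662:95--163, 2012.

\bibitem[BGNT07]{BGNT07}
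P.~Bressler, A.~Gorokhovsky, R.~Nest, and B.~Tsygan.
\newblock Deformation quantization of gerbes.
\newblock {\em Adv. Math.}, 214(1):230--266, 2007.

\bibitem[BGNT08]{BGNT08}
P.~Bressler, A.~Gorokhovsky, R.~Nest, and B.~Tsygan.
\newblock Deformations of gerbes on smooth manifolds.
\newblock In {\em $K$-theory and noncommutative geometry}. Eur. Math. Soc., Z\"urich, 2008. arXiv:math/0701380.

\bibitem[BGNT15]{BGNT15}
P.~Bressler, A.~Gorokhovsky, R.~Nest, and B.~Tsygan.
\newblock Formality theorem for gerbes.
\newblock {\em Adv. Math.}, 273:215--241, 2015.

\bibitem[BGNT17]{QCL}
P.~Bressler, A.~Gorokhovsky, R.~Nest, and B.~Tsygan.
\newblock On quasi-classical limits of DQ-algebroids.
\newblock {\em Compos. Math.}, 153(1):41--67, 2017.

\bibitem[BR23]{BR}
P.~Bressler and J.~D. Rojas.
\newblock On the classification of symplectic DQ-algebroids.
\newblock arXiv:2304.03332.

\bibitem[Bur02]{Bur}
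H.~Bursztyn.
\newblock Semiclassical geometry of quantum line bundles and Morita equivalence of star products.
\newblock {\em Int. Math. Res. Not.}, (16):821--846, 2002.

\bibitem[CN26]{CN}
M.~Corr\^ea and S.~Noja.
\newblock Hamiltonian unfoldings and quantum obstructions.
\newblock arXiv:2607.05918.

\bibitem[Dol05]{Dol}
V.~Dolgushev.
\newblock Covariant and equivariant formality theorems.
\newblock {\em Adv. Math.}, 191(1):147--177, 2005.

\bibitem[DR15]{DR}
V.~Dolgushev and C.~Rogers.
\newblock A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras.
\newblock {\em J. Algebra}, 430:260--302, 2015.

\bibitem[DTT07]{DTT}
V.~Dolgushev, D.~Tamarkin, and B.~Tsygan.
\newblock The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal.
\newblock {\em J. Noncommut. Geom.}, 1(1):1--25, 2007.

\bibitem[GTZ21]{GTZ}
S.~Geudens, A.~G. Tortorella, and M.~Zambon.
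\newblock Deformations of symplectic foliations.
\newblock arXiv:2110.05298.

\bibitem[Kon03]{Kon}
M.~Kontsevich.
\newblock Deformation quantization of Poisson manifolds.
\newblock {\em Lett. Math. Phys.}, 66(3):157--216, 2003.

\bibitem[KS12]{KS}
M.~Kashiwara and P.~Schapira.
\newblock Deformation quantization modules.
\newblock {\em Ast\'erisque}, 345, 2012.

\bibitem[\v{S}ev03]{Sev}
P.~\v{S}evera.
\newblock Quantization of Poisson families and of twisted Poisson structures.
\newblock {\em Lett. Math. Phys.}, 63(2):105--113, 2003.

\bibitem[\v{S}W01]{SW}
P.~\v{S}evera and A.~Weinstein.
\newblock Poisson geometry with a 3-form background.
\newblock {\em Progr. Theoret. Phys. Suppl.}, 144:145--154, 2001.

\bibitem[Vor01]{Vor}
Yu.~Vorobjev.
\newblock Coupling tensors and Poisson geometry near a single symplectic leaf.
\newblock {\em Banach Center Publ.}, 54:249--274, 2001.

\end{thebibliography}

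\end{document}
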